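\documentclass{article}
\usepackage[american]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Ci}{{\mathcal C}^{\infty}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\End}{{\rm End}}
\newcommand{\BCH}{{\rm BCH}}
\newcommand{\rh}{\rhd_{\hbar}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{A short proof of the quantization theorem\\ for Leibniz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dherin and Wagemann quantized the dual of a Leibniz algebra by a Fourier
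integral operator. They showed that the resulting product turns the
exponential functions into a rack which acts on all smooth functions. We
prove this theorem from one Fourier inversion and the classical formula
for $e^abe^{-a}$.

As a complement, we obtain the whole asymptotic expansion of the product
from a change of variables, without Feynman graphs.
\end{abstract}

\section*{Introduction}

In this paper, we give a short proof of the main theorem of Dherin and
Wagemann \cite{DW} on the deformation quantization of a finite-dimensional
real Leibniz algebra $\h$.

Leibniz algebras \cite{Lod} arise from Lie algebras when skew-symmetry is
dropped. The group product is then lost, but conjugation survives: the
operation $(X,Y)\mapsto e^{\ad_X}Y$ makes $\h$ into a rack. This
observation is attributed to Bass for Lie algebras (see \cite{FR}) and is
due to Kinyon \cite{Kin} for Leibniz algebras.

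On the dual of a Lie algebra, Gutt's star-product $*$ \cite{Gut} multiplies
the functions $E_X(\xi)=e^{\frac{i}{\hbar}\langle\xi,X\rangle}$ according
to the Baker-Campbell-Hausdorff (BCH) series. Dherin and Wagemann write it
as an oscillatory integral and replace the BCH series in the phase by
$e^{\ad_X}Y$. With $n=\dim\h$, this gives the operation
$$(f\rh g)(\xi)\,=\,\int_{\h\times\h}\widehat f(X)\,\widehat g(Y)\,
e^{\frac{i}{\hbar}\langle\xi,\,e^{\ad_X}Y\rangle}\,
\frac{dX\,dY}{(2\pi\hbar)^n},$$
which they denote by $Q^{a=1}(T^*\rhd)(f\otimes g)$. Put
$U_\h=\{E_X\,|\,X\in\h\}$, $\Ad^*_X\xi=\xi\circ e^{-\ad_X}$ and
$\epsilon=\frac{\hbar}{2i}$. Their result, stated as Theorem 4.12 in the
introduction of \cite{DW}, is the following.

\medskip
\noindent{\bf Theorem \ref{main}}\quad{\it The operation $\rh$ is a quantum
rack:
\begin{enumerate}
\item It restricts to a rack structure on $U_\h$, and
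$E_X\rh E_Y=E_{e^{\ad_X}Y}$.
\item It restricts to a rack action of $U_\h$ on $\Ci(\h^*)$ and on
$\Ci(\h^*)[[\epsilon]]$, and $(E_X\rh g)(\xi)=g(\Ad^*_{-X}\xi)$.
\item If $\h$ is a Lie algebra, then $f\rh g$ agrees with
$f*g*\overline f$ for $f,g\in U_\h$, but the two operations differ on
$\Ci(\h^*)[[\epsilon]]$.
\end{enumerate}}
\medskip

The proof in \cite{DW} evaluates two integrals and draws the algebra from
earlier sections of that paper. There one shows that exponentials of
derivations are automorphisms, computes how automorphisms conjugate
$e^{\ad_X}$, and deduces the rack identity on $\h$ from a hemi-semi-direct
product. The coadjoint rack action has its own lemma, and the comparison
with Gutt's product rests on the exponential map of an integrating Lie
group. The recent treatment of the rack $\h$ in \cite[Section 3]{EV} also
passes through the automorphism property. A second approach to $\rh$ is due
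to Alexandre, Bordemann, Rivi\`ere and Wagemann \cite{ABRW}. They construct
a rack bialgebra on the symmetric algebra of $\h$, using an enveloping
algebra and its symmetrization map, and derive from it an explicit formula
for the formal product.

Our proof replaces these preparations by one lemma of a few lines
(Lemma \ref{conj}), which conjugates exponentials in an arbitrary
representation $\rho$ of $\h$. The Leibniz identity says that $\ad$ is a
representation, and for $\rho=\ad$ the lemma is the rack action identity of
part 2. Part 1 is then the restriction of this action to an invariant
subset, so that neither a rack structure on $\h$ nor a second integral is
needed. For the embedding of a Lie algebra into its enveloping algebra, the
same lemma is the identity in part 3.

The gain is one of economy, and the ingredients are known. Lemma \ref{conj}
is a form of the classical identity $e^abe^{-a}=e^{\ad_a}b$, often called
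Hadamard's lemma. The Fourier inversion in Lemma \ref{inversion} is the
second of the two computations in \cite{DW}. Deriving self-distributivity
from an equivariant map to a group is the idea behind the augmented racks
of \cite{FR}.

The proof is complete at the end of Section \ref{sec_main}. Section
\ref{sec_formal} computes the expansion of $\rh$ in powers of $\hbar$. This
recovers the formula of \cite{ABRW} directly from the integral, and shows
that the theorem also holds when the exponentials are read as formal
series.

\section{Preliminaries on Leibniz algebras and racks}

\subsection{Representations and rack actions}

Throughout, $\h$ is a real vector space of finite dimension $n$ with a
bilinear bracket, and $\ad_X=[X,-]$.

\begin{defi}
A {\it representation} of $\h$ in a real unital associative algebra $\A$ is
a linear map $\rho:\h\to\A$ such that
\begin{equation}\label{rep}
\rho([X,Y])\,=\,\rho(X)\rho(Y)-\rho(Y)\rho(X)\qquad(X,Y\in\h).
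\end{equation}
We call $\h$ a (left) {\it Leibniz algebra} if $\ad:\h\to\End(\h)$ is a
representation.
\end{defi}

Evaluated on $Z\in\h$, the last condition is the usual Leibniz identity
$[[X,Y],Z]=[X,[Y,Z]]-[Y,[X,Z]]$. We assume it from now on.

\begin{defi}
Let $R$ be a set with a binary operation $\rhd$. An {\it action} of $R$ on
a set $M$ is a family of bijections $m\mapsto r\cdot m$ of $M$, indexed by
$r\in R$, such that
$$r\cdot(r'\cdot m)\,=\,(r\rhd r')\cdot(r\cdot m)\qquad
(r,r'\in R,\ m\in M).$$
We call $R$ a {\it rack} if $\rhd$ itself is an action of $R$ on $R$.
\end{defi}

\subsection{Conjugation of exponentials}

\begin{lem}\label{conj}
Let $\rho:\h\to\A$ be a representation. Then
$$e^{\rho(X)}\,e^{\rho(Y)}\,e^{-\rho(X)}\,=\,e^{\rho(Z)},
\qquad\text{where }Z=e^{\ad_X}Y.$$
This holds in $\A$ for $X,Y\in\h$ if $\A$ is finite-dimensional, and in
$\A[[t]]$ for $X,Y\in t\h[[t]]$ if $\A$ is arbitrary.
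\end{lem}

\begin{proof}
All series below converge, in norm in the first case and $t$-adically in
the second. Let $L$ and $R$ be left and right multiplication by $\rho(X)$.
They commute, and (\ref{rep}) reads $\rho\circ\ad_X=(L-R)\circ\rho$.
Iterating and summing gives $\rho\circ e^{\ad_X}=e^Le^{-R}\circ\rho$, that
is,
$$\rho(Z)\,=\,e^{\rho(X)}\rho(Y)\,e^{-\rho(X)}.$$
Now exponentiate both sides.
\end{proof}

\section{Quantization of Leibniz algebras}

\subsection{The quantization operator}

Functions on $\h^*$ are complex-valued. An element $A\in{\rm Gl}(\h)$ acts
on them by $(A\cdot g)(\xi)=g(\xi\circ A)$. From the definitions,
\begin{equation}\label{gl}
A\cdot(B\cdot g)\,=\,(AB)\cdot g\qquad\text{and}\qquad A\cdot E_Y\,=\,E_{AY}.
\end{equation}
Choose a basis of $\h$ and the dual basis of $\h^*$. For $\hbar>0$, the
Fourier transform and its inverse are
$$\widehat g(Y)=\int_{\h^*}g(\eta)\,e^{-\frac{i}{\hbar}\langle\eta,Y\rangle}
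\frac{d\eta}{(2\pi\hbar)^{n/2}},\qquad
g(\eta)=\int_{\h}\widehat g(Y)\,e^{\frac{i}{\hbar}\langle\eta,Y\rangle}
\frac{dY}{(2\pi\hbar)^{n/2}}.$$
In particular, $\widehat{E_X}=(2\pi\hbar)^{n/2}\delta_X$.

\begin{defi}[\cite{DW}]
The operation $\rh$ is given by
\begin{equation}\label{fio}
(f\rh g)(\xi)\,=\,\int_{\h\times\h}\widehat f(X)\,\widehat g(Y)\,
e^{\frac{i}{\hbar}\langle\xi,\,e^{\ad_X}Y\rangle}\,
\frac{dX\,dY}{(2\pi\hbar)^n}.
\end{equation}
\end{defi}

As in \cite{DW}, this integral is used in two ways. For $f$ and $g$
independent of $\hbar$, its expansion as $\hbar\to0$ defines a bilinear
operation on $\Ci(\h^*)[[\epsilon]]$, see Section \ref{sec_formal}. For
$f=E_X$, which is not a power series in $\hbar$ unless $X=0$, the integral
is evaluated exactly. A general smooth $g$ is first multiplied by a
compactly supported cutoff equal to $1$ on a large ball, and a series in
$\epsilon$ is treated coefficient by coefficient.

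\begin{lem}\label{inversion}
For all $X\in\h$ and $g\in\Ci(\h^*)$, we have
$E_X\rh g=e^{\ad_X}\cdot g$.
\end{lem}

\begin{proof}
Let $g$ be compactly supported or an exponential. Since $\widehat{E_X}$ is
a point mass, (\ref{fio}) is the inversion formula at
$\eta=\xi\circ e^{\ad_X}$:
$$(E_X\rh g)(\xi)\,=\,\int_\h\widehat g(Y)\,
e^{\frac{i}{\hbar}\langle\xi\circ e^{\ad_X},\,Y\rangle}
\frac{dY}{(2\pi\hbar)^{n/2}}\,=\,g(\xi\circ e^{\ad_X}).$$
For general $g$, every cutoff equal to $1$ at $\xi\circ e^{\ad_X}$
therefore gives this same value.
\end{proof}

\subsection{The Gutt star-product}

Let $\g$ be a finite-dimensional real Lie algebra, embedded in its
enveloping algebra ${\mathcal U}(\g)$. For $X,Y\in t\g[[t]]$, the series
$\BCH(X,Y)\in t\g[[t]]$ is defined by $e^{\BCH(X,Y)}=e^Xe^Y$ in
${\mathcal U}(\g)[[t]]$. Gutt's product on $\Ci(\g^*)[[\epsilon]]$ is
associative, has unit $1$, is bidifferential in each order, and is
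characterized by
\begin{equation}\label{gutt}
E_X*E_Y\,=\,E_{\BCH(X,Y)},
\end{equation}
see \cite{Gut} and \cite[Section 2.2]{ESW}. Here $t=\hbar$ and
$X,Y\in\hbar\g[[\hbar]]$. For exponents in $\g$ itself, products of
exponentials are defined by the same rule: one multiplies all exponents by
$t$, computes the resulting exponent as a series in $t$, and sums it at
$t=1$ if it converges.

\subsection{The quantum rack}\label{sec_main}

\begin{theo}\label{main}
The operation $\rh$ is a quantum rack:
\begin{enumerate}
\item It restricts to a rack structure on $U_\h$, and
$E_X\rh E_Y=E_{e^{\ad_X}Y}$.
\item It restricts to a rack action of $U_\h$ on $\Ci(\h^*)$ and on
$\Ci(\h^*)[[\epsilon]]$, and $(E_X\rh g)(\xi)=g(\Ad^*_{-X}\xi)$.
\item If $\h$ is a Lie algebra, then $f\rh g$ agrees with
$f*g*\overline f$ for $f,g\in U_\h$, but the two operations differ on
$\Ci(\h^*)[[\epsilon]]$.
\end{enumerate}
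\end{theo}

\begin{proof}
Lemma \ref{inversion} is the formula in part 2. By (\ref{gl}), it contains
the formula in part 1, and it shows that $E_X\rh-$ is bijective with
inverse $E_{-X}\rh-$. Put $Z=e^{\ad_X}Y$. Lemma \ref{conj} for $\rho=\ad$
gives
$$E_X\rh(E_Y\rh g)\,=\,(e^{\ad_X}e^{\ad_Y})\cdot g
\,=\,(e^{\ad_Z}e^{\ad_X})\cdot g\,=\,(E_X\rh E_Y)\rh(E_X\rh g).$$
Thus $U_\h$ acts on functions and on series. The subset $U_\h$ is stable
under all the maps $E_{\pm X}\rh-$, so $U_\h$ acts on itself and is a rack.
This proves parts 1 and 2.

Let $\h$ be a Lie algebra. We have $\overline{E_X}=E_{-X}$, so by
(\ref{gutt}) the exponent of $E_{tX}*E_{tY}*\overline{E_{tX}}$ is
$\log(e^{tX}e^{tY}e^{-tX})$. By Lemma \ref{conj} for the inclusion
$\h\subset{\mathcal U}(\h)$, this is the series $t\,e^{t\,\ad_X}Y$. It
converges for all $t$ and equals $Z$ at $t=1$. Hence
$E_X*E_Y*\overline{E_X}=E_Z=E_X\rh E_Y$. Finally, $f\rh1$ is linear in $f$,
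whereas $f*1*\overline f$ equals $1$ for $f=1$ and $4$ for $f=2$. So the
two operations differ.
\end{proof}

\begin{rem}
The action extends to $L^2(\h^*)$, as noted in \cite{DW}. By Lemma
\ref{inversion}, $E_X\rh-$ multiplies norms by
$e^{-\frac12{\rm tr}\,\ad_X}$. Unitarity therefore requires the additional
hypothesis that every $\ad_X$ is traceless.
\end{rem}

\subsection{The formal expansion}\label{sec_formal}

Let $f,g\in\Ci(\h^*)$ be independent of $\hbar$, and fix $\xi$. Writing out
the Fourier transforms in (\ref{fio}) leads to
\begin{gather*}
\int\chi\,f(\zeta)\,g(\eta)\,e^{\frac{i}{\hbar}\Phi}\,
\frac{dX\,dY\,d\zeta\,d\eta}{(2\pi\hbar)^{2n}},\\
\Phi\,=\,\langle\xi,e^{\ad_X}Y\rangle-\langle\zeta,X\rangle
-\langle\eta,Y\rangle,
\end{gather*}
where $\chi$ is a compactly supported cutoff in all four variables, equal
to $1$ near the critical set of $\Phi$. In \cite{DW}, the formal series
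$(f\rh g)(\xi)$ is defined as the asymptotic expansion of this integral.
The operation is then extended bilinearly to series in $\hbar$.

We use stationary phase only for a bilinear phase
\cite[Lemma 7.7.3]{Hor}: for $u\in\Ci_c(\R^m\times\R^m)$ and $\hbar\to0$,
\begin{equation}\label{sp}
\int u(x,p)\,e^{-\frac{i}{\hbar}x\cdot p}\frac{dx\,dp}{(2\pi\hbar)^m}
\ \sim\ \sum_{\alpha\in\N^m}\frac{(\hbar/i)^{|\alpha|}}{\alpha!}\,
(\partial_x^\alpha\partial_p^\alpha u)(0,0).
\end{equation}

\begin{prop}\label{expansion}
The expansion does not depend on $\chi$, and it is given by
\begin{equation}\label{closed}
f\rh g\,=\,\sum_{\alpha\in\N^n}\frac{(\hbar/i)^{|\alpha|}}{\alpha!}\,
(\partial^\alpha f)(0)\;
\partial_X^\alpha\big(e^{\ad_X}\cdot g\big)\Big|_{X=0}.
\end{equation}
\end{prop}

\begin{proof}
Replace $\eta$ by $\theta=\eta-\xi\circ e^{\ad_X}$. This change of
variables is a diffeomorphism with Jacobian $1$, and it turns the phase
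into
$$\Phi\,=\,-\langle\zeta,X\rangle-\langle\theta,Y\rangle,$$
whose only critical point is the origin. Apply (\ref{sp}) with $x=(X,Y)$
and $p=(\zeta,\theta)$. Near the origin, the amplitude is
$f(\zeta)\,g(\xi\circ e^{\ad_X}+\theta)$. It does not depend on $Y$, so
only derivatives in $X$ and $\zeta$ contribute. These give (\ref{closed}).
\end{proof}

The terms with $|\alpha|\leq1$ give the bracket which is obtained in
\cite{DW} from a Feynman expansion.

\begin{cor}
We have $(f\rh g)(\xi)=f(0)g(\xi)+\frac{\hbar}{i}
\langle\xi,[df(0),dg(\xi)]\rangle+{\mathcal O}(\hbar^2)$.
\end{cor}

For $X\in\hbar\h[[\hbar]]$, the exponential $E_X$ does belong to
$\Ci(\h^*)[[\epsilon]]$, and the theorem becomes a statement about the
formal operation alone.

\begin{cor}
Theorem \ref{main} holds for the formal operation (\ref{closed}) acting on
$\Ci(\h^*)[[\epsilon]]$, with $U_\h$ replaced by
$\{E_X\,|\,X\in\hbar\h[[\hbar]]\}$. For a Lie algebra, one even has
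$E_X\rh g=E_X*g*\overline{E_X}$ for all such $X$ and all
$g\in\Ci(\h^*)[[\epsilon]]$.
\end{cor}

\begin{proof}
For $A\in{\rm id}+\hbar\,\End(\h)[[\hbar]]$, define $(A\cdot g)(\xi)$ by
Taylor expansion of $g(\xi\circ A)$ at $\xi$. The rules (\ref{gl}) remain
valid. Since $(\partial^\alpha E_X)(0)=(iX/\hbar)^\alpha$, formula
(\ref{closed}) for $f=E_X$ is the Taylor series of
$W\mapsto e^{\ad_W}\cdot g$ at $0$, evaluated at $W=X$. Thus
$E_X\rh g=e^{\ad_X}\cdot g$, as in Lemma \ref{inversion}. The proof of
Theorem \ref{main} now applies, with the formal case of Lemma \ref{conj}
and $t=\hbar$.

In the last assertion, both sides are series in $\hbar$ of differential
operators applied to $g$. They agree on the functions
$E_{\hbar Y}(\xi)=e^{i\langle\xi,Y\rangle}$, $Y\in\h$. Hence these
operators have the same full symbols and are equal.
\end{proof}

\begin{rem}
Let $e_1,\dots,e_n$ be the chosen basis, and put
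$(D_jg)(\xi)=\langle\xi,[e_j,dg(\xi)]\rangle$. The one-parameter group
$g\mapsto e^{s\,\ad_X}\cdot g$ has generator $\sum_jX^jD_j$, so
(\ref{closed}) can be rewritten as
$$f\rh g\,=\,\sum_{k\geq0}\frac{(\hbar/i)^k}{k!}\sum_{j_1,\dots,j_k}
(\partial_{j_1}\cdots\partial_{j_k}f)(0)\;D_{j_1}\cdots D_{j_k}\,g.$$
This is the formula of \cite{ABRW}, with their parameter equal to
$\hbar/i$.
\end{rem}

\end{document}
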